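\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\Delta t}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\mean}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\divK}{\operatorname{div}_K}

\title{Sharp and Solution-Independent CFL Conditions for Bound-Preserving Central Discontinuous Galerkin Schemes in Relativistic Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Wu proved that locally divergence-free (DF) central discontinuous Galerkin (CDG) schemes for relativistic magnetohydrodynamics, equipped with Godunov--Powell source terms, are bound-preserving (BP) under a CFL condition. That condition is only sufficient, and it contains a factor that is unbounded over admissible data. This paper determines the exact BP threshold. We use an explicit source that acts on the momentum cell average alone. The resulting schemes keep the mass, induction and energy equations in conservation form, need no DF property, and are BP under a condition that depends only on the mesh and the polynomial space. In two dimensions, for every degree $k\ge2$, this condition is also necessary: beyond it, no choice of limiter nodes or of sources in the other equations keeps the density positive. The threshold is the value of an extremal problem for nonnegative polynomials. We solve this problem for all tensor-product spaces and, in two dimensions, for $\mathbb P^2$, $\mathbb P^3$, and (on square meshes) $\mathbb P^4$. For $\mathbb P^2$ on square meshes, the sharp CFL number is $(3-\sqrt7)/2\approx0.177$, against at most $0.125$ before. For the unmodified Ding--Wu schemes, we show that the unbounded factor can be replaced by $\sqrt2$, but not in general by $1$.
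\end{abstract}

\section{Introduction}

Relativistic magnetohydrodynamics (RMHD) describes magnetized plasmas that move at speeds close to that of light, as in astrophysical jets and blast waves. With the speed of light set to one, the equations in $d\le3$ space dimensions are
\begin{equation}\label{eq:rmhd}
U_t+\sum_{\ell=1}^d\partial_{x_\ell}F_\ell(U)=0,\qquad U=(D,m,B,E),
\end{equation}
where
\begin{gather*}
F_\ell=\big(Dv_\ell,\ v_\ell m-B_\ell(W^{-2}B+(v\cdot B)v)+p_{tot}e_\ell,\ v_\ell B-B_\ell v,\ m_\ell\big),\\
D=\rho W,\qquad m=(\xi+|B|^2)v-(v\cdot B)B,\qquad E=\xi-p_{tot}+|B|^2,\qquad \xi:=\rho hW^2 .
\end{gather*}
Here $\rho$ is the rest-mass density, $v,B\in\R^3$ are the velocity and the magnetic field, $W=(1-|v|^2)^{-1/2}$, and $p_{tot}=p+\frac12(|B|^2-|v\times B|^2)$, with $p$ the thermal pressure. As in \cite{DW,WT18}, the specific enthalpy $h=h(p,\rho)$ is given by any equation of state (EOS) with
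\begin{equation}\label{eq:eos}
h\ge\sqrt{1+p^2/\rho^2}+p/\rho,\qquad h\,(1/\rho-\partial_ph)<\partial_\rho h<0 .
\end{equation}
The flux can be evaluated only on the admissible state set
\[
\G=\{U:\ \rho>0,\ p>0,\ |v|<1\},
\]
so a robust scheme has to be bound-preserving (BP), that is, to keep its states in $\G$.

The standard route to high-order BP schemes is due to Zhang and Shu \cite{ZS}. A limiter enforces admissibility at finitely many nodes, and a cell average decomposition (CAD) then shows that the updated averages are admissible. In RMHD there is an additional obstacle. Wu and Tang \cite{WT17,WT18} found that conservative schemes can leave $\G$ when a discrete divergence-free (DF) condition on $B$ fails, and local limiters do not respect this condition. Wu and Shu \cite{WS21} overcame this with locally DF elements and the Godunov--Powell type source
\begin{equation}\label{eq:S}
-(\nabla\cdot B)\,S(U),\qquad S(U)=\big(0,\ W^{-2}B+(v\cdot B)v,\ v,\ v\cdot B\big).
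\end{equation}
These analyses rest on geometric quasilinearization (GQL) \cite{WT17,WS23}.

Central discontinuous Galerkin (CDG) methods \cite{LSTZ} evolve two solutions on overlapping meshes. They involve a relaxation time $\tau=\tau_{\max}$ and a time step $\dt\le\tau$. Their BP theory was developed in \cite{LLLX} for scalar laws and gas dynamics, in \cite{WJS} for non-relativistic MHD, and by Ding and Wu \cite{DW} for RMHD. The main result of \cite{DW}, Theorem 4.1, states that the 2D locally DF CDG schemes with the source \eqref{eq:S} are BP if
\begin{equation}\label{eq:old}
\tau\Big(\frac{\alpha_1}{\Delta x_1}+\frac{\alpha_2}{\Delta x_2}\Big)\le\frac{\bar\omega}2,\qquad
\alpha_\ell=\max\{1,\beta_\ell\},\qquad \beta_\ell=\max\frac{|\jump{B_\ell}|}{2\sqrt{\rho h}} .
\end{equation}
Here $\bar\omega$ is the boundary weight of a symmetric CAD, at best the optimal one of Cui, Ding and Wu \cite{CDW}. The last maximum runs over interface quadrature nodes, with $\rho h$ evaluated at the mean of the two traces. Later work has produced positive and globally DF CDG schemes for non-relativistic MHD, by means of auxiliary magnetic averages \cite{YCW}, and BP schemes with discrete entropy inequalities \cite{CWY,PWX}. The CFL conditions in these works are also sufficient ones, and the optimization of the CDG decomposition is left to future work in \cite{PWX}.

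The contributions of this paper are the following.
\begin{itemize}
\item We replace \eqref{eq:old} by a solution-independent condition $2\tau\Lambda\le1$, which is never more restrictive (Theorem~\ref{thm:main}(i)). The schemes that achieve it have a source in the momentum equation only, and they need no DF condition, local or global.
\item We prove that this condition is necessary for every CDG scheme with the standard mass equation (Theorem~\ref{thm:main}(ii)). This covers all $k\ge2$ in the 2D setting of \cite{DW}. The constant $\Lambda$ is evaluated in Section~\ref{sec:values}.
\item For the schemes of \cite{DW} themselves, we replace $\beta_\ell$, which can be arbitrarily large, by a smaller quantity that is always below $\sqrt2$ (Theorem~\ref{thm:GP}). We also show that these schemes do not in general reach the sharp threshold (Proposition~\ref{prop:counter}).
\end{itemize}
A momentum source $-(\nabla\cdot B)B$ goes back to Brackbill and Barnes \cite{BB}, and Janhunen \cite{Ja} used a source in the induction equation alone for the sake of positivity. What is new here, to our knowledge, is that the momentum source restores admissibility at no cost in the time step, provided that it is evaluated at the \emph{updated} magnetic field.

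Section~\ref{sec:pre} collects the estimates on $\G$. Section~\ref{sec:main} presents the schemes and the main theorem. Section~\ref{sec:GP} treats the Godunov--Powell source, Section~\ref{sec:values} computes the thresholds, and Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{The GQL Representation}

For $w\in\R^3$ with $|w|\le1$, let
\[
M_w=(1-|w|^2)I+ww^\top,\qquad |a|_w^2=a^\top M_wa=|a|^2-|w\times a|^2 .
\]
Note that $M_ww=w$. For $b\in\R^3$, define
\begin{gather*}
n^*=\big(-\sqrt{1-|w|^2},\,-w,\,-M_wb,\,1\big),\qquad \Phi(U)=\Phi(U;w,b)=U\cdot n^*+\tfrac12|b|_w^2,\\
\Psi_\ell(U)=F_\ell(U)\cdot n^*+\tfrac12w_\ell|b|_w^2-B_\ell\,(w\cdot b).
\end{gather*}
The function $\Phi$ is affine in $U$. The auxiliary variables $w,b$ are written $v^*,B^*$ in \cite{DW,WT17}.

\begin{lemma}[Wu and Tang \cite{WT17,WT18}]\label{lem:gql}
\leavevmode
\begin{enumerate}
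\item[(i)] $U\in\G$ if and only if $D>0$ and $\Phi(U;w,b)>0$ for all $|w|<1$ and $b\in\R^3$. In particular, $\G$ is convex.
\item[(ii)] If $U\in\G$, then $|\Psi_\ell(U)|\le\Phi(U)$ for all such $w,b$ and all $\ell$.
\end{enumerate}
\end{lemma}

By continuity, $|\Psi_\ell|\le\Phi$ holds on $\G$ for $|w|=1$ as well. Completing the square gives
\begin{equation}\label{eq:g}
\Phi=g(U,w)+\tfrac12|B-b|_w^2,\qquad g(U,w):=E-w\cdot m-D\sqrt{1-|w|^2}-\tfrac12|B|_w^2 .
\end{equation}
Hence $U\in\G$ if and only if $D>0$ and $g(U,w)>0$ for all $|w|<1$. In examples we use the states
\begin{equation}\label{eq:max}
\mathcal M(\mathcal E,B)=\big(0,\ \mathcal E\times B,\ B,\ \tfrac12(|\mathcal E|^2+|B|^2)\big),\qquad g(\mathcal M,w)=\tfrac12|\mathcal E+w\times B|^2 ,
\end{equation}
with $\mathcal E\in\R^3$. Thus $\mathcal M(\mathcal E,B)+(D,0,0,\varkappa)\in\G$ whenever $\varkappa>D>0$.

\subsection{Estimates for the Source Terms}

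Divergence errors add a multiple of $w\cdot b$ to $\Phi$. The next lemma removes such a term, whatever its size.

\begin{lemma}[Momentum Shift]\label{lem:shift}
Let $\epsilon\in\R$ and $U=(D,m,B,E)\in\R^8$. Suppose that $D>0$ and $\Phi(U;w,b)+\epsilon\,w\cdot b>0$ for all $|w|<1$ and $b\in\R^3$. Then $U'=(D,\,m-\epsilon B,\,B,\,E)\in\G$.
\end{lemma}

\begin{proof}
Since $M_ww=w$,
\[
\Phi(U';w,b+\epsilon w)=\Phi(U;w,b)+\epsilon\,w\cdot B-\epsilon\,w\cdot B+\epsilon\,w\cdot b+\tfrac12\epsilon^2|w|^2>0 .
\]
For fixed $w$, the vector $b+\epsilon w$ ranges over $\R^3$. Lemma~\ref{lem:gql}(i) applies.
\end{proof}

Put $s(U)=S(U)\cdot n^*+w\cdot b$. Wu and Shu \cite{WS21} proved that $|s|\le\Phi/\sqrt{\rho h}$. Part (ii) below gains a factor $W$, and part (iii) shows why this gain matters.

\begin{lemma}\label{lem:est}
Let $U\in\G$, $|w|\le1$ and $b\in\R^3$. Then
\begin{enumerate}
\item[(i)] $g(U,w)\ge\frac12\xi|v-w|^2+\frac12|(v-w)\times B|^2$;
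\item[(ii)] $|s(U)|\le\Phi(U)/\sqrt\xi$;
\item[(iii)] if $U=\frac12(U^++U^-)$ with $U^\pm\in\G$, then $|B^+-B^-|^2<8\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=v-w$ and $r=W\sqrt{1-|w|^2}$. We have $E=\xi-p+\frac12(|B|^2+|v\times B|^2)$ and $w\cdot m=\xi\,v\cdot w+(w\times B)\cdot(v\times B)$. Therefore
\[
g=\xi(1-v\cdot w)-p-\rho r+\tfrac12|a\times B|^2 .
\]
Inserting $2(1-v\cdot w)=|a|^2+(1-|v|^2)+(1-|w|^2)$ gives
\begin{equation}\label{eq:gid}
g=\tfrac12\xi|a|^2+\tfrac12|a\times B|^2+\frac{\rho}{2h}\Big[(hr-1)^2+h^2-\frac{2ph}{\rho}-1\Big].
\end{equation}
The bracket is nonnegative by the first inequality in \eqref{eq:eos}. This proves (i).

Next, $S=(0,M_vB,v,v\cdot B)$. Using $M_vv=v$, $M_ww=w$ and $v\times a=w\times a$, we find
\begin{equation}\label{eq:sid}
s=a\cdot(M_vB-M_wb)=a^\top M_w(B-b)-(w\times a)\cdot(a\times B).
\end{equation}
Since $|a|_w^2+|w\times a|^2=|a|^2$, the Cauchy--Schwarz inequality yields
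\[
|s|\le|a|\big(|B-b|_w^2+|a\times B|^2\big)^{1/2}\le\frac{\xi|a|^2+|B-b|_w^2+|a\times B|^2}{2\sqrt\xi}\le\frac{\Phi}{\sqrt\xi},
\]
where the last step uses (i) and \eqref{eq:g}.

For (iii), the definition of $g$ gives
\[
g(U,v)=\tfrac12g(U^+,v)+\tfrac12g(U^-,v)+\tfrac18|B^+-B^-|_v^2\ge\frac{|B^+-B^-|^2}{8W^2}.
\]
On the other hand, \eqref{eq:gid} with $w=v$ gives $g(U,v)=\rho h-p-\rho<\xi/W^2$.
\end{proof}

\section{Provably BP CDG Schemes with a Sharp CFL Condition}\label{sec:main}

\subsection{Evolution Equations for the Cell Averages}

Consider a uniform Cartesian mesh and its dual, whose cells are centered at the primal vertices. Put $\lambda_\ell=1/\Delta x_\ell$ and $\lambda=\sum_\ell\lambda_\ell$. On each cell, the components of the solution belong to $\V$, which is $\mathbb P^k$ (total degree at most $k$) or $\mathbb Q^k$ (degree at most $k$ in each variable), with $k\ge1$. The magnetic field may be restricted to a locally DF subspace, but it need not be.

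Let $K$ be a cell of either mesh, $U_K$ the solution on $K$, and $U_h$ the solution on the other mesh. The CDG method \cite{LSTZ} with a cellwise constant source $\mathcal S_K$ reads
\begin{equation}\label{eq:cdg}
\frac{d}{dt}\int_KU_K\cdot\phi=\int_K\Big(\frac{U_h-U_K}{\tau}+\mathcal S_K\Big)\cdot\phi+\sum_\ell\int_KF_\ell(U_h)\cdot\partial_{x_\ell}\phi-\sum_\ell\int_{\partial K}n_\ell\,F_\ell(U_h)\cdot\phi
\end{equation}
for all test polynomials $\phi$, where $n$ is the outer normal. Only the cell averages enter our analysis. It therefore also covers nonconstant sources, with $\mathcal S_K$ denoting their mean.

Place the center of $K$ at the origin. The $2^d$ cells of the other mesh that overlap $K$ are indexed by $\sigma\in\{\pm1\}^d$. We parametrize each of them by
\[
x_\ell=\tfrac12\sigma_\ell\Delta x_\ell(1-y_\ell),\qquad y\in\Omega:=[-1,1]^d,
\]
and write $U_\sigma(y)$ for $U_h$ on that cell. The part inside $K$ is $Q=[0,1]^d$. The face $\Gamma_\ell=Q\cap\{y_\ell=0\}$ lies on $\partial K$, and the face $\Gamma'_\ell=Q\cap\{y_\ell=1\}$ lies on the midplane $\Sigma_\ell=K\cap\{x_\ell=0\}$. The symbol $\av{\cdot}$ denotes an average. As in \cite{DW}, averages over these faces are computed with $k+1$ Gauss points in each direction, which is exact on $\V$. Define
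\begin{align}
V_K&=2^{-d}\sum_\sigma\Big(\av{U_\sigma}_Q-2\tau\sum_\ell\sigma_\ell\lambda_\ell\av{F_\ell(U_\sigma)}_{\Gamma_\ell}\Big),\label{eq:V}\\
\divK B&=2^{1-d}\sum_\sigma\sum_\ell\sigma_\ell\lambda_\ell\av{B_{\sigma,\ell}}_{\Gamma_\ell}.\nonumber
\end{align}
A forward Euler step with $\dt=\theta\tau$, $\theta\in(0,1]$, takes the average $\overline U_K$ of $U_K$ to
\begin{equation}\label{eq:upd}
\overline U_K^{\dt}=(1-\theta)\overline U_K+\theta\,(V_K+\tau\mathcal S_K).
\end{equation}

The source that we propose is
\begin{equation}\label{eq:SM}
\mathcal S_K^{\rm M}=-(\divK B)\,\big(0,\ \widehat B_K,\ 0,\ 0\big),\qquad\text{where $\widehat B_K$ is the magnetic component of $V_K$.}
\end{equation}
It is explicit, does not depend on $\dt$, and requires no further recovery of primitive variables. It vanishes when the discrete field is globally DF. On a smooth exact solution it reduces to a face quadrature error, so it does not lower the order of consistency.

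\subsection{One-Sided Cell Average Decomposition}

The CADs used in \cite{DW} put equal weights on $\Gamma_\ell$ and $\Gamma'_\ell$. With \eqref{eq:SM}, no weight on $\Gamma_\ell'$ is needed. This leads to the constant
\begin{equation}\label{eq:Lam}
\Lambda=\sup\Big\{\frac{\sum_\ell\lambda_\ell\av f_{\Gamma_\ell}}{\av f_Q}:\ f\in\V,\ f\ge0\text{ on }\Omega,\ f\not\equiv0\Big\}.
\end{equation}
The duality between CADs and nonnegative polynomials in the next lemma follows \cite{CDW}, where it is used for symmetric CADs.

\begin{lemma}\label{lem:cad}
We have $\lambda<\Lambda<\infty$. There are at most $\dim\V$ nodes $y^j\in\Omega$ and weights $\tilde\omega_j>0$ such that
\begin{equation}\label{eq:cad}
\av f_Q=\frac1\Lambda\sum_\ell\lambda_\ell\av f_{\Gamma_\ell}+\sum_j\tilde\omega_jf(y^j)\qquad\forall f\in\V,
\end{equation}
and $\sum_j\tilde\omega_j=1-\lambda/\Lambda>0$.
\end{lemma}

\begin{proof}
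Since $\av{|f|}_Q$ is a norm on $\V$, $\Lambda$ is finite. The choice $f=1-y_1$ gives $\Lambda\ge\lambda+\lambda_1$. The functional $L=\av\cdot_Q-\Lambda^{-1}\sum_\ell\lambda_\ell\av\cdot_{\Gamma_\ell}$ is nonnegative on every $f\in\V$ that is nonnegative on $\Omega$. The point evaluations at $y\in\Omega$ form a compact set of functionals that all take the value $1$ at $f=1$, so the convex cone they generate is closed. If $L$ were outside this cone, separation would give some $f\ge0$ with $L(f)<0$. Carath\'eodory's theorem now gives \eqref{eq:cad}, and $f=1$ gives the sum of the weights.
\end{proof}

Any symmetric CAD used for \eqref{eq:old} shows that $\Lambda\le\bar\omega^{-1}\sum_\ell\alpha_\ell\lambda_\ell$. Hence \eqref{eq:old} implies $2\tau\Lambda\le1$.

\subsection{Rigorous BP Analysis}

\begin{theorem}[Sharp BP Condition]\label{thm:main}
Let $\dt=\theta\tau$ with $\theta\in(0,1]$.
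\begin{enumerate}
\item[(i)] Assume that $\overline U_K\in\G$, and that every $U_\sigma$ lies in $\G$ at the nodes $y^j$ of \eqref{eq:cad} and at the Gauss nodes of the faces $\Gamma_\ell$. If
\begin{equation}\label{eq:cfl}
2\tau\Lambda\le1,
\end{equation}
then the update \eqref{eq:upd} with $\mathcal S_K=\mathcal S_K^{\rm M}$ satisfies $\overline U_K^{\dt}\in\G$.
\item[(ii)] Assume one of the following:
\[
d=1;\qquad d=2,\ k\ge2;\qquad d=3,\ \V=\mathbb Q^k,\ k\ge2;\qquad d=3,\ \V=\mathbb P^k,\ k\ge4 .
\]
If $2\tau\Lambda>1$, there are data with $B\equiv0$, admissible at every point of every cell, for which $\overline U_K^{\dt}$ has negative density for every source with zero mass component. In the remaining cases, this holds if $2\tau\Lambda>\sqrt d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:cad} and \eqref{eq:cfl}, every $f\in\V$ that is positive at the stated nodes satisfies
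\begin{equation}\label{eq:pos}
\av f_Q-2\tau\sum_\ell\lambda_\ell\av f_{\Gamma_\ell}=\Big(\frac1\Lambda-2\tau\Big)\sum_\ell\lambda_\ell\av f_{\Gamma_\ell}+\sum_j\tilde\omega_jf(y^j)>0 .
\end{equation}
Taking $f=D_\sigma$ and using $|Dv_\ell|\le D$, we see that $V_K$ has positive density.

Fix $|w|<1$ and $b\in\R^3$, and set $\epsilon=\tau\divK B$. In \eqref{eq:V}, substitute $F_\ell\cdot n^*=\Psi_\ell-\frac12w_\ell|b|_w^2+B_\ell(w\cdot b)$. The middle term cancels in the sum over $\sigma$, which leaves
\begin{equation}\label{eq:key}
\Phi(V_K)+\epsilon\,w\cdot b=2^{-d}\sum_\sigma\Big(\av{\Phi(U_\sigma)}_Q-2\tau\sum_\ell\sigma_\ell\lambda_\ell\av{\Psi_\ell(U_\sigma)}_{\Gamma_\ell}\Big).
\end{equation}
Since $\Phi$ is affine, $\Phi(U_\sigma)\in\V$. By Lemma~\ref{lem:gql} and \eqref{eq:pos} with $f=\Phi(U_\sigma)$, the right-hand side of \eqref{eq:key} is positive. Lemma~\ref{lem:shift} now gives
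\[
V_K+\tau\mathcal S_K^{\rm M}=V_K-\epsilon\,(0,\widehat B_K,0,0)\in\G .
\]
The convexity of $\G$ and \eqref{eq:upd} complete the proof of (i).

(ii) Since $2\tau\Lambda>1$, some $f\in\V$ with $f\ge0$ on $\Omega$ satisfies
\begin{equation}\label{eq:bad}
\av f_Q-2\tau\sum_\ell\lambda_\ell\av f_{\Gamma_\ell}<0 .
\end{equation}
After adding a small constant, we may assume that $f>0$ on $\Omega$. We construct a flow that leaves $K$ through all of its faces at nearly the speed of light.

In each of the listed cases, the polynomials $\pi_\ell=\prod_{j\ne\ell}y_j^2$ belong to $\V$. For small $\delta>0$, put
\[
U_\sigma=\Big(\delta^2f,\ \sum_\ell\sigma_\ell\pi_\ell e_\ell,\ 0,\ \delta+\sum_\ell\pi_\ell\Big),\qquad U_K\equiv(\delta^3,0,0,1),
\]
and take any admissible constant state with $B=0$ on the other cells. Then $g(U_\sigma,w)\ge\delta-\delta^2f>0$ on $\Omega$, so the data are admissible everywhere.

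At a Gauss node of $\Gamma_\ell$ we have $\pi_\ell>0$, and $\pi_j=0$ for $j\ne\ell$. Hence $g(U_\sigma,\sigma_\ell e_\ell)=\delta$ and $\xi=E+p\ge\pi_\ell$ there. Lemma~\ref{lem:est}(i) gives $|v-\sigma_\ell e_\ell|^2\le2\delta/\pi_\ell$, so $\sigma_\ell v_\ell\to1$ as $\delta\to0$. The updated density is therefore
\[
(1-\theta)\delta^3+\theta\delta^2\Big(\av f_Q-2\tau\sum_\ell\lambda_\ell\av f_{\Gamma_\ell}+o(1)\Big),
\]
which is negative for small $\delta$ by \eqref{eq:bad}.

In the remaining cases, take $m=d^{-1/2}\sum_\ell\sigma_\ell e_\ell$ and $E=1+\delta$ instead. Then $\sigma_\ell v_\ell\to d^{-1/2}$, and the same argument applies with $\tau/\sqrt d$ in place of $\tau$ in \eqref{eq:bad}.
\end{proof}

\begin{remark}
The hypothesis of (i) is enforced by the scaling limiter of \cite[Section 3.3]{DW}, applied in each cell to the stated nodes and their reflections in the coordinate planes. The volume quadrature nodes are added so that the flux can be evaluated. Strong-stability-preserving time discretizations are convex combinations of Euler steps, so they inherit the BP property. The data in (ii) are left unchanged by any limiter that acts only on inadmissible polynomials. Thus no choice of nodes can relax \eqref{eq:cfl}.
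\end{remark}

\subsection{Why One Source Term Remains}

The source \eqref{eq:SM} may be omitted in any cell where $(1-\theta)\overline U_K+\theta V_K$ is already admissible. Momentum conservation is then given up only where the conservative scheme would fail.

The source cannot be omitted everywhere, however small $\tau$ is. The following example is in the spirit of \cite{WT17,WJS}. Let $d\ge2$, $w=\frac12e_1$, $W_0=2/\sqrt3$ and $b=e_1$. Take the constant, hence locally DF, states
\[
U_\sigma=\big(1,\ W_0w,\ (1+\sigma_1\delta)e_1,\ W_0+\tfrac12(1+\sigma_1\delta)^2+\delta^2\big),
\]
and let $U_K$ be one of them. They satisfy $g\ge\delta^2$, $\Phi(U_\sigma;w,b)=\frac32\delta^2$ and $\divK B=2\lambda_1\delta$. By \eqref{eq:key}, the update with $\mathcal S_K=0$ has $\Phi(\overline U_K^{\dt})=-\dt\,\lambda_1\delta+O(\delta^2)$, which is negative for small $\delta$.

\section{The Locally DF Schemes with Godunov--Powell Source Terms}\label{sec:GP}

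In the schemes of \cite{DW}, the field $B$ is DF inside each cell, and the mean source is
\[
\mathcal S_K^{\rm GP}=-\sum_\ell\lambda_\ell\big\langle\jump{B_\ell}\,S(\mean{U_h})\big\rangle_{\Sigma_\ell}.
\]
Here $\jump\cdot$ is the jump across $\Sigma_\ell$ in the direction of $x_\ell$, and $\mean\cdot$ is the mean of the two traces. The divergence theorem on the $2^d$ subcells of $K$ gives $\divK B=\sum_\ell\lambda_\ell\av{\jump{B_\ell}}_{\Sigma_\ell}$, as in \cite{DW}. With \eqref{eq:key}, this yields
\begin{equation}\label{eq:keyGP}
\Phi(V_K+\tau\mathcal S_K^{\rm GP})=2^{-d}\sum_\sigma\Big(\av{\Phi(U_\sigma)}_Q-2\tau\sum_\ell\sigma_\ell\lambda_\ell\av{\Psi_\ell(U_\sigma)}_{\Gamma_\ell}\Big)-\tau\sum_\ell\lambda_\ell\big\langle\jump{B_\ell}\,s(\mean{U_h})\big\rangle_{\Sigma_\ell}.
\end{equation}

\subsection{A Solution-Independent CFL Condition}

\begin{theorem}\label{thm:GP}
Consider a CAD on $\V$ of the form
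\[
\av f_Q=\sum_\ell\big(\omega_\ell\av f_{\Gamma_\ell}+\omega'_\ell\av f_{\Gamma'_\ell}\big)+\sum_j\tilde\omega_jf(y^j),
\]
with $y^j\in\Omega$, nonnegative weights, and $\sum_j\tilde\omega_j>0$. Assume that $B$ is locally DF, that $\overline U_K\in\G$, and that every $U_\sigma$ lies in $\G$ at the $y^j$ and at the Gauss nodes of all $\Gamma_\ell$ and $\Gamma_\ell'$. Define
\[
\widehat\beta_\ell=\max\frac{|\jump{B_\ell}|}{2W\sqrt{\rho h}},
\]
where the maximum runs over the Gauss nodes of $\Sigma_\ell$ and $W,\rho,h$ are those of $\mean{U_h}$. Then $\widehat\beta_\ell\le\beta_\ell$ and $\widehat\beta_\ell<\sqrt2$. The update \eqref{eq:upd} with $\mathcal S_K=\mathcal S_K^{\rm GP}$ lies in $\G$ if
\[
2\tau\lambda_\ell\le\omega_\ell\quad\text{and}\quad2\tau\lambda_\ell\widehat\beta_\ell\le\omega'_\ell\qquad\text{for all }\ell .
\]
In particular, with the symmetric weights $\omega_\ell=\omega_\ell'=\bar\omega\lambda_\ell/\lambda$, the condition $\tau\lambda\le\bar\omega/(2\sqrt2)$ is sufficient for all such data.
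\end{theorem}

\begin{proof}
The bounds on $\widehat\beta_\ell$ follow from $W\ge1$ and Lemma~\ref{lem:est}(iii). The source has no mass component, so the density is positive as in Theorem~\ref{thm:main}(i). At a Gauss node of $\Sigma_\ell$ with traces $U^\pm$, Lemma~\ref{lem:est}(ii) gives
\[
\big|\jump{B_\ell}\,s(\mean{U_h})\big|\le2\widehat\beta_\ell\,\Phi(\mean{U_h})=\widehat\beta_\ell\big(\Phi(U^+)+\Phi(U^-)\big).
\]
Moreover, $\av{\Phi(U^+)+\Phi(U^-)}_{\Sigma_\ell}=2^{1-d}\sum_\sigma\av{\Phi(U_\sigma)}_{\Gamma'_\ell}$. Hence, by Lemma~\ref{lem:gql}(ii), the right-hand side of \eqref{eq:keyGP} is at least
\[
2^{-d}\sum_\sigma\Big(\av{\Phi(U_\sigma)}_Q-2\tau\sum_\ell\lambda_\ell\big(\av{\Phi(U_\sigma)}_{\Gamma_\ell}+\widehat\beta_\ell\av{\Phi(U_\sigma)}_{\Gamma'_\ell}\big)\Big).
\]
For $|w|<1$, this is positive by the CAD and the conditions on $\tau$. Lemma~\ref{lem:gql}(i) and convexity finish the proof.
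\end{proof}

\begin{remark}
The gain over \eqref{eq:old} is unbounded. Take the traces $U^\pm=\mathcal M(\mp e_2,\pm e_1)+(\delta,0,0,2\delta)$, whose mean is $(\delta,e_3,0,1+2\delta)$. For this mean state, $\xi\ge1$ and $g(\cdot,e_3)=2\delta$, so Lemma~\ref{lem:est}(i) gives $v\to e_3$ as $\delta\to0$. Then $\xi=1/|v|\to1$ and $\rho h\to0$. Thus $\beta_1\to\infty$, while $\widehat\beta_1\to1$.
\end{remark}

\subsection{A Limitation of the Godunov--Powell Discretization}

\begin{proposition}\label{prop:counter}
Let $d=2$, $k=2n\ge2$, $N=(n+1)^2$, $\theta\in(0,1]$, and $h=1+4p/\rho$. If $2\tau\lambda_1(1.1N-1)\ge1$, there are locally DF data, admissible at every point, for which the update with $\mathcal S_K^{\rm GP}$ is not in $\G$.
\end{proposition}

\begin{proof}
Let $U^0\in\G$ have $v=0.98e_3$, $B=2e_2$, $\xi=0.8$ and a small density $\rho$. Then $m=4.704e_3$, and $D\to0$, $E\to4.71288$ as $\rho\to0$. Put
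\[
B^\pm=(\mp1,2,0),\qquad\mathcal E^\pm=\tfrac15B^\pm\times m,\qquad w=(0,-0.8,0.6),\qquad b=-2w .
\]
The states $\mathcal M(\mathcal E^\pm,B^\pm)$ have momentum $m$ and energy $4.7127616$. By \eqref{eq:g} and \eqref{eq:sid}, $\Phi(U^0)\to0.69048$ and $s(U^0)\to-0.76064$. We can therefore fix $\rho$ so small that
\[
\varkappa:=E-4.7127616>D\qquad\text{and}\qquad-s(U^0)>1.1\,\Phi(U^0)>0 .
\]
With $Z=(D,0,0,\varkappa)$, the states $U^\pm=\mathcal M(\mathcal E^\pm,B^\pm)+Z$ are admissible and have mean $U^0$.

Let $q(y_1)=N^{-1}\sum_{i=0}^n(2i+1)P_i(2y_1-1)$, where the $P_i$ are the Legendre polynomials. Then $q(1)=1$ and $\int_0^1q^2=q(0)^2=1/N$. Set $B_0^\pm=B^\pm+(w\cdot(b-B^\pm))w$ and $\mathcal E_0^\pm=-w\times B_0^\pm$. For $\sigma_1=\pm1$ and $0<\delta<1$, define
\[
U_\sigma=\mathcal M\big((1-q)\mathcal E_0^\pm+q\mathcal E^\pm,\ (1-q)B_0^\pm+qB^\pm\big)+\big((1-\delta)q^2+\delta\big)Z,
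\]
and let $U_K\equiv\mathcal M(\mathcal E_0^+,B_0^+)+\delta Z$. These polynomials have degree at most $k$ and are admissible everywhere. They are locally DF, because they depend only on $y_1$ and $B_1$ is constant in each cell. Their traces on $\Sigma_1$ are $U^\pm$, so $\jump{B_1}=-2$.

Since $|w|=1$, \eqref{eq:g} and \eqref{eq:max} give $\Phi(U_\sigma)=q^2\Phi(U^\pm)+O(\delta)$ and $\Phi(U_K)=O(\delta)$. The terms with $\ell=2$ in \eqref{eq:keyGP} cancel. Using $|\Psi_1|\le\Phi$, we obtain
\[
\Phi(\overline U_K^{\dt})\le\theta\Big(\frac{1+2\tau\lambda_1}{N}\,\Phi(U^0)+2\tau\lambda_1s(U^0)\Big)+O(\delta).
\]
This is negative for small $\delta$, whereas $\Phi\ge0$ on $\G$.
\end{proof}

\begin{remark}
Suppose that $\lambda_2/\lambda_1$ is small. Proposition~\ref{prop:Q} below gives $\Lambda\le N\lambda$. Since $1.1N-1>N$ for $n\ge3$, the source $\mathcal S_K^{\rm GP}$ fails inside the range \eqref{eq:cfl} for every even $k\ge6$. Moreover, $1.1N-1>(n+1)(n+2)$ for $n\ge10$, and $(n+1)(n+2)$ is the value of $1/\bar\omega$ for the Zhang--Shu CAD. So for even $k\ge20$, the factors $\alpha_\ell$ in \eqref{eq:old} cannot be replaced by $1$.
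\end{remark}

\section{Sharp CFL Conditions for Different Polynomial Spaces}\label{sec:values}

To prove that $\Lambda$ equals a given number $\Lambda_0$, it suffices to check two properties of
\[
L=\Lambda_0\av\cdot_Q-\sum_\ell\lambda_\ell\av\cdot_{\Gamma_\ell}.
\]
It must be nonnegative on all $f\in\V$ with $f\ge0$ on $\Omega$, and it must vanish at one such $f\not\equiv0$.

\subsection{Tensor-Product Spaces}

\begin{proposition}\label{prop:Q}
Let $N_k=\lfloor(k+2)^2/4\rfloor$. For $\V=\mathbb Q^k$ and every $d$, we have $\Lambda=N_k\lambda$. For $\V=\mathbb P^k$, we have $N_k\max_\ell\lambda_\ell\le\Lambda\le N_k\lambda$.
\end{proposition}

\begin{proof}
On $[0,1]$, use the $(n+1)$-point Gauss--Radau rule with a node at $0$ if $k=2n$, and the $(n+2)$-point Gauss--Lobatto rule if $k=2n+1$. The rule has positive weights and is exact in degree $k$. Its weight at $0$ is $1/(n+1)^2$ or $1/((n+1)(n+2))$, respectively, which equals $1/N_k$. Applying it in the variable $y_\ell$ gives $\av f_{\Gamma_\ell}\le N_k\av f_Q$ for $f\ge0$. Hence $\Lambda\le N_k\lambda$.

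Let $t_1,\dots,t_n$ be the interior nodes. Put $\varphi(t)=\prod_i(t-t_i)^2$ for even $k$, and $\varphi(t)=(1-t)\prod_i(t-t_i)^2$ for odd $k$. Then $\varphi\ge0$ on $[-1,1]$ and $\varphi(0)=N_k\int_0^1\varphi$. The lower bounds follow from $f=\prod_\ell\varphi(y_\ell)\in\mathbb Q^k$ and $f=\varphi(y_\ell)\in\mathbb P^k$.
\end{proof}

In 1D, the sharp condition is thus $\tau/\Delta x\le1/(2N_k)$. It agrees with the 1D condition of \cite{DW} for odd $k$ and improves it for even $k$, for example from $1/12$ to $1/8$ when $k=2$.

\subsection{Total-Degree Spaces in Two Dimensions}

\begin{proposition}\label{prop:P}
Let $d=2$ and $\lambda_1\ge\lambda_2$.
\begin{enumerate}
\item[(i)] For $\V=\mathbb P^2$, $\Lambda=\lambda+z$, where $z$ is the unique root in $(2\lambda_1,\infty)$ of
\[
z=\frac{3\lambda_1^2}{z-2\lambda_1}+\frac{3\lambda_2^2}{z-2\lambda_2}.
\]
\item[(ii)] For $\V=\mathbb P^3$, $\Lambda=2\lambda+z$, where $z$ is the unique root in $[4\lambda_1-\lambda_2,4\lambda_1]$ of
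\[
(z^2-4\lambda_2^2)(z+\lambda_2-2\lambda_1)=8\lambda_1^2(z-\lambda_2).
\]
\item[(iii)] For $\V=\mathbb P^4$ and $\lambda_1=\lambda_2$, $\Lambda=z\lambda_1$, where $z\approx11.2037$ is the unique root in $(7,\infty)$ of
\[
z-10=\frac3{z-7}+\frac5{z-1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In the variables $X=2y_1-1$ and $Y=2y_2-1$,
\[
L(1)=z,\quad L(X)=\lambda_1,\quad L(Y)=\lambda_2,\quad L(XY)=0,\quad L(X^2)=\tfrac{z-2\lambda_1}3,\quad L(Y^2)=\tfrac{z-2\lambda_2}3 .
\]
Put $R_\ell=(z-2\lambda_\ell)/(3\lambda_\ell)$. The equation for $z$ says that $z=\lambda_1/R_1+\lambda_2/R_2$, so
\begin{equation}\label{eq:P2}
L(f)=\frac{\lambda_1}{R_1}f(R_1,0)+\frac{\lambda_2}{R_2}f(0,R_2)\qquad\forall f\in\mathbb P^2 .
\end{equation}
In particular, $L(q^2)=0$ for $q=1-X/R_1-Y/R_2$. Since $z\le6\lambda_1^2/(z-2\lambda_1)$, we have $z\le(1+\sqrt7)\lambda_1$ and $R_1<0.55$. If $R_2\le1$, both nodes lie in $Q$ and we are done.

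If $R_2>1$, then $z>5\lambda_2$. Take instead the two points of the line $q=0$ with
\[
Y=1\qquad\text{and}\qquad Y=Y_0:=\frac{5\lambda_2-z}{3(z-\lambda_2)}\in(-\tfrac13,0).
\]
Their $X$-coordinates lie in $(0,\frac43R_1)$, so both points belong to $Q$. By \eqref{eq:P2}, $L(f)$ depends only on the restriction of $f$ to this line, which is a quadratic in $Y$. Since $L((1-Y)(Y-Y_0))=0$, $L$ is a combination of the evaluations at the two points. The weights are positive because $Y_0<L(Y)/L(1)<1$.

(ii) Put $\mu=\lambda_1/z$ and $\nu=\lambda_2/z$. The stated interval corresponds to $\frac14\le\mu\le\frac{1+\nu}4$, and there $\nu\le\mu\le\frac13$. The equation for $z$ reads
\[
G(\mu,\nu):=(1-4\nu^2)(1+\nu-2\mu)-8\mu^2(1-\nu)=0 .
\]
A root exists, because $G(\frac{1+\nu}4,\nu)=-\frac32\nu^2(1+\nu)\le0$ and $G(\frac14,\nu)=\nu(\frac32-2\nu-4\nu^2)\ge0$. We show that every root gives $\Lambda=2\lambda+z$, which also proves uniqueness.

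In the variables $u=1-y_1$ and $t=1-y_2$, the cell $\Omega$ is $[0,2]^2$, and
\[
L_{ij}:=z^{-1}L(u^it^j)=\frac{1-(i-1)\mu-(j-1)\nu}{(i+1)(j+1)} .
\]
The node $(u_0,t_0)=\frac23(1-\mu,1-\nu)$ with weight $c=1/(4u_0t_0)$ reproduces $L_{11}$, $L_{21}$ and $L_{12}$. The remainders $A_i=L_{i0}-cu_0^i$ satisfy
\[
24(1-\nu)(A_1,A_2,A_3)=\big(3(1-4\nu^2),\ 2(1-4\nu^2-\mu+4\mu\nu),\ 2(1-3\nu^2-2\mu+6\mu\nu-2\mu^2)\big).
\]
Expanding gives $288(1-\nu)(A_1A_3-A_2^2)=G(\mu,\nu)=0$. So $A_1,A_2,A_3$ are reproduced by the single node $(u_1,0)$ with weight $A_1/u_1>0$, where
\[
u_1=\frac{A_2}{A_1}=\frac23\Big(1-\mu\,\frac{1-4\nu}{1-4\nu^2}\Big)\in[u_0,1).
\]

It remains to represent $C_0=L_{00}-c-A_1/u_1$ and $C_j=L_{0j}-ct_0^j$, $j=1,2,3$, as the moments of a nonnegative measure on $\{u=0,\ 0\le t\le2\}$. By the classical solution of the truncated Hausdorff moment problem \cite{KN}, this is possible if and only if both matrices
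\[
H_1=\begin{pmatrix}C_1&C_2\\C_2&C_3\end{pmatrix},\qquad
H_2=\begin{pmatrix}2C_0-C_1&2C_1-C_2\\2C_1-C_2&2C_2-C_3\end{pmatrix}
\]
are positive semidefinite. For $j\ge1$, $C_j$ is $A_j$ with $\mu$ and $\nu$ exchanged. Thus $C_1>0$, and $H_1$ is semidefinite because
\[
G(\nu,\mu)=G(\nu,\mu)-G(\mu,\nu)=(\mu-\nu)\big(3+4(\mu+\nu)-4(\mu^2+\mu\nu+\nu^2)\big)\ge0 .
\]
For $H_2$, put
\[
\kappa=1-4\mu^2\ge\tfrac59,\qquad\gamma=\nu(4\mu-1)\in[0,\nu^2],\qquad r=2\mu\nu+2\nu^2-\mu^2\in[-\tfrac19,\tfrac13].
\]
Since $u_1\ge u_0$, we have $C_0\ge L_{00}-L_{10}/u_0=(\kappa-\gamma)/(4(1-\mu))$. Hence
\[
24(1-\mu)H_2\succeq\begin{pmatrix}9\kappa-12\gamma&4\kappa-2\gamma\\4\kappa-2\gamma&2(\kappa+r)\end{pmatrix}.
\]
The last matrix has a positive diagonal, and half its determinant is $\kappa(\kappa+9r-4\gamma)-\gamma(12r+2\gamma)$. From $\frac14\le\mu\le\frac{1+\nu}4$ we get
\[
\kappa+9r-4\gamma\ge1-\tfrac{13}{16}(1+\nu)^2+\tfrac92\nu+14\nu^2\ge13\nu^2 .
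\]
So half the determinant is at least $\frac{65}9\nu^2-5\nu^2\ge0$.

Thus $L$ is represented on $\mathbb P^3$ by a nonnegative measure on $\Omega$. It vanishes at $uq^2\ge0$, where $q\not\equiv0$ is an affine function that is zero at $(u_0,t_0)$ and $(u_1,0)$.

(iii) Normalize $\lambda_1=\lambda_2=1$, and now let $X=1-2y_1$ and $Y=1-2y_2$. For $q=\sum_{i+j\le2}c_{ij}P_i(X)P_j(Y)$, the critical values of $(\av{q^2}_{\Gamma_1}+\av{q^2}_{\Gamma_2})/\av{q^2}_Q$ are the eigenvalues of the map
\[
c_{ij}\mapsto(2i+1)\sum_{i'}c_{i'j}+(2j+1)\sum_{j'}c_{ij'},
\]
whose matrix has nonnegative entries. Put $a_0=1$, $a_1=3/(z-7)$, $a_2=5/(z-1)$ and $c_{ij}=(2i+1)a_j+(2j+1)a_i$. The equation for $z$ gives $\sum_ic_{ij}=za_j$ for $j=0,1,2$. So $(c_{ij})$ is a positive eigenvector with eigenvalue $z$, and $z$ is the largest eigenvalue by the Perron--Frobenius theorem. For this $q$, it follows that
\[
L(r^2)\ge0\quad\text{and}\quad L(qr)=0\qquad\forall r\in\mathbb P^2 .
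\]

Explicitly,
\[
q=2+(3+a_1)(X+Y)+6a_1XY+(5+a_2)\big(\tfrac32(X^2+Y^2)-1\big),
\]
with $0.71<a_1<0.72$ and $0.48<a_2<0.5$. The quadratic part is positive definite and $q(0,0)<0$. Both quadratics
\begin{align*}
q(1,Y)&=\tfrac32(5+a_2)Y^2+(3+7a_1)Y+\tfrac{15}2+a_1+\tfrac12a_2,\\
q(-1,Y)&=\tfrac32(5+a_2)Y^2+(3-5a_1)Y+\tfrac32-a_1+\tfrac12a_2
\end{align*}
have negative discriminant. By the symmetry in $X$ and $Y$, the curve $q=0$ is an ellipse inside $Q$.

Let $f\in\mathbb P^4$ be nonnegative on $\Omega$. On the ellipse, $f$ is a nonnegative trigonometric polynomial of degree at most $4$. By the Fej\'er--Riesz theorem, it is there a sum of two squares of real trigonometric polynomials of degree at most $2$. Hence $f=r_1^2+r_2^2+qr_3$ with $r_i\in\mathbb P^2$, and $L(f)\ge0$. Finally, $L(q^2)=0$.
\end{proof}

Table~\ref{tab} compares the results on square meshes. For $\mathbb P^2$ on such meshes, \eqref{eq:P2} gives only two internal nodes per quarter cell, namely $y=(\frac12,\frac{2+\sqrt7}6)$ and $y=(\frac{2+\sqrt7}6,\frac12)$.

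\begin{table}[ht]
\centering
\begin{tabular}{ccc}
\toprule
Space & Sufficient bound \eqref{eq:old} of \cite{DW} & Necessary and sufficient bound \eqref{eq:cfl}\\
\midrule
$\mathbb P^2$ & $0.125/\alpha$ & $(3-\sqrt7)/2\approx0.1771$\\
$\mathbb P^3$ & $0.125/\alpha$ & $1-\sqrt3/2\approx0.1340$\\
$\mathbb P^4$ & $0.0646/\alpha$ & $\approx0.0893$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on $\tau(1/\Delta x_1+1/\Delta x_2)$ for $\Delta x_1=\Delta x_2$. The middle column takes $\alpha_1=\alpha_2=\alpha\ge1$, where $\alpha$ depends on the solution.}
\label{tab}
\end{table}

\section{Conclusions}\label{sec:end}

For 2D CDG discretizations of RMHD of any degree $k\ge2$, the largest parameter $\tau$ for which the cell averages can be guaranteed to stay admissible is exactly $1/(2\Lambda)$. The mass equation alone forces this restriction. A single explicit momentum source attains it, for every EOS satisfying \eqref{eq:eos} and without any DF hypothesis. The schemes of Ding and Wu are also BP under a solution-independent condition, but in general they fall short of this threshold.

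Several questions remain open. For total-degree spaces outside Proposition~\ref{prop:P}, with $d\ge2$, we have the characterization \eqref{eq:Lam} and the bounds of Proposition~\ref{prop:Q}, but no closed formula for $\Lambda$. For $k=1$ with $d\ge2$, and for $\mathbb P^2$ and $\mathbb P^3$ in 3D, sharpness is proved only up to the factor $\sqrt d$. The exact threshold for the source $\mathcal S_K^{\rm GP}$ is not determined. Finally, our results concern bound preservation only. We report no computations, and the long-time behavior of divergence errors under the source \eqref{eq:SM} has still to be studied.

\end{document}
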